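\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\begin{document}

\noindent
{\Large\bf Complete integrability of self-dual gravity follows from two closed forms}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Nutku, Sheftel, Kalayci and Yaz{\i}c{\i} that the real two-component complex Monge-Amp\`ere system is multi-Hamiltonian. Its two real recursion operators combine into one complex operator $R$, whose inverse is its complex conjugate up to a sign. The symplectic form, composed with $R$, is closed because a triple exterior product of two 1-forms vanishes. These two facts yield the Jacobi identities and the compatibility of all the Hamiltonian operators at once, with no multi-vector calculation. The Lax pairs, the bi-Hamiltonian representations and an infinite hierarchy of commuting flows follow from the same factorization of $R$.
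\end{abstract}
PACS numbers: 04.20.Jb, 02.40.Ky\\
AMS classification scheme numbers: 35Q75, 83C15, 37K10

\section{Introduction}

Ricci-flat metrics with (anti-)self-dual curvature in Euclidean or ultra-hyperbolic signature are governed by the complex Monge-Amp\`ere equation ($CMA$) \cite{pleb}. Following work on the second heavenly equation \cite{nns}, Nutku, Sheftel, Kalayci and Yaz{\i}c{\i} \cite{nsky} found a real multi-Hamiltonian structure for $CMA$, which makes it completely integrable in the sense of Magri \cite{magri}. Their argument rests on long direct calculations of commutators, Jacobi identities and compatibility conditions. The last two are reported to have been done with Olver's functional multi-vectors \cite{olv}. The same method was later used for other heavenly equations, and its validity for nonlocal operators is described in \cite{sy16,sy19} as a conjecture.

Here we work with 2-forms, for which the condition to be checked is linear. The closest precedent is due to Dunajski and Mason \cite{dm}. They showed that their recursion operator is compatible with the symplectic form on the solution space of the complex heavenly equations, and obtained from it a sequence of symplectic structures. Our main step is an explicit formula for the next form of such a sequence, in terms of the Cauchy data of $CMA$, from which its closedness is read off in one line. Complex conjugation supplies a third consecutive closed form, and three are enough.

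In section \ref{sec-system} we recall the system and its operators, fix the meaning of the nonlocal terms and state the theorem. In section \ref{sec-complex} we factorize the complex recursion operator. In section \ref{sec-ham} we prove all the Jacobi identities. In section \ref{sec-rec} we obtain the Lax pairs and the bi-Hamiltonian representations. In section \ref{sec-high} we construct the hierarchy. No result of \cite{nsky} is assumed.

\section{Two-component $CMA$ system and its real operators}
\label{sec-system}

Put $z^1=(t+ix)/2$, $z^2=(y+iz)/2$ and $v=u_t$. The equation $u_{1\bar1}u_{2\bar2}-u_{1\bar2}u_{2\bar1}=\varepsilon$, where $\varepsilon=\pm1$, becomes the $CMA$ system
\begin{equation}\label{syst}
\begin{pmatrix}u_t\\ v_t\end{pmatrix}=X=\begin{pmatrix}v\\ Q-u_{xx}\end{pmatrix},
\qquad Q=\frac{b^2+c^2+\varepsilon}{a},
\end{equation}
with $\Delta=D_y^2+D_z^2$, $a=\Delta u\ne0$, $b=u_{xy}-v_z$ and $c=v_y+u_{xz}$. A prime denotes the Fr\'echet derivative, and $\dagger$ the formal transpose, without complex conjugation. Symmetries are the solutions $\Phi=(\varphi,\psi)^T$ of $\cA\Phi=0$, where $\cA=D_t-X'$. Let
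\[
A=cD_y-bD_z,\qquad B=-aD_x+bD_y+cD_z .
\]
Since $a_x=b_y+c_z$, we have $B^\dagger=-B$. The operators of \cite{nsky} are
\begin{gather}
K=\begin{pmatrix}A-A^\dagger&-a\\ a&0\end{pmatrix},\qquad
J_0=K^{-1}=\begin{pmatrix}0&a^{-1}\\ -a^{-1}&a^{-1}(A-A^\dagger)a^{-1}\end{pmatrix},\label{K}\\
R_1=\begin{pmatrix}0&0\\ QD_z-cD_x&b\end{pmatrix}
+\Delta^{-1}\begin{pmatrix}D_yB+D_zA&-D_za\\ D_x(D_yA-D_zB)&-D_xD_ya\end{pmatrix},\label{R1}\\
R_2=\begin{pmatrix}0&0\\ bD_x-QD_y&c\end{pmatrix}
+\Delta^{-1}\begin{pmatrix}D_zB-D_yA&D_ya\\ D_x(D_yB+D_zA)&-D_xD_za\end{pmatrix},\label{R2}
\end{gather}
where all products are compositions, together with $J_n=R_1^nJ_0$ and $J^1=-R_2J_0$. The Hamiltonian densities are
\begin{equation}\label{H}
\begin{gathered}
H_1=\tfrac12\bigl[v^2a-u_{xx}(u_y^2+u_z^2)\bigr]-\varepsilon u,\\
H_0=zva+u_xu_y,\qquad H^0=yva-u_xu_z .
\end{gathered}
\end{equation}
We write $\delta H=(\delta_uH,\delta_vH)^T$.

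In \cite{nsky} the operator $\Delta^{-1}$ is handled formally, as an inverse of $\Delta$ with constant coefficients. The symbolic calculus \cite{gd,wang} makes this rule exact. Put $q=(u-u^0,v)^T$, where $u^0=(y^2+z^2)/4+\varepsilon x^2/2$, so that $q=0$ is a flat stationary solution. An \emph{expression} is a formal power series in $q$, possibly depending linearly on some test functions. Each of its terms is a multilinear operation that sends plane waves $e^{k_1\cdot\mathbf x},\dots,e^{k_n\cdot\mathbf x}$, with $\mathbf x=(x,y,z)$, to their product times a rational function of $k_1,\dots,k_n$, called the symbol. Differential polynomials have polynomial symbols, and $1/a$ is a geometric series. Vector fields and 1-forms are taken without constant term, as $X$ and $\delta H_1$ are.

Total derivatives multiply a symbol by the components of $k_1+\dots+k_n$. Hence $\Delta$ is invertible on expressions without constant term. For two such expressions, $\langle f,g\rangle=\int fg$ is the symbol of $fg$ restricted to $k_1+\dots+k_n=0$. The restriction exists because the wave vectors within each factor remain independent. This pairing is nondegenerate and permits integration by parts. Cartan's formula and the homotopy formula hold degree by degree. An operator is invertible, by a Neumann series, if its symbol at $q=0$ has nonzero determinant.

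Let $\cR$ be the algebra of real polynomials in $R_1$ and $R_2$. The theorem to be proved consists of the following statements.
\begin{enumerate}
\item[(i)] $R_1R_2=R_2R_1$ and $R_1^2+R_2^2=-\varepsilon$. Every nonzero $F\in\cR$ is invertible.
\item[(ii)] All the operators $FJ_0$ with $F\in\cR$ are Hamiltonian. As they form a vector space, they are mutually compatible. They include $J_0$, $J_1$, $J^1$ and all $R_1^mR_2^nJ_0$.
\item[(iii)] $R_1$ and $R_2$ commute with $\cA$ on solutions of (\ref{syst}). Conversely, either of the equations $[\cA,R_j]=0$ implies (\ref{syst}).
\item[(iv)] $X=J_0\,\delta H_1=J_1\,\delta H_0=J^1\,\delta H^0$.
\item[(v)] The system is Hamiltonian with respect to every nonzero $FJ_0$. The flows $R_1^nX$ are linearly independent and commute. They are Hamiltonian, and their Hamiltonians are in involution for all the operators $FJ_0$.
\end{enumerate}
Statement (i) is auxiliary. Statements (ii)--(v) are the complete integrability asserted in \cite{nsky}.

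\section{Transformation to complex form}
\label{sec-complex}

Let $\partial=D_y-iD_z$, so that $\Delta=\partial\dbar$, and let $\beta=c+ib=\partial(v+iu_x)$. Introduce the matrices
\begin{equation}\label{TM}
T=\begin{pmatrix}-iD_x&1\\ \partial&0\end{pmatrix},\qquad
M=\begin{pmatrix}\beta&-Q\\ a&-\bar\beta\end{pmatrix},
\end{equation}
the row $e=(1,0)$, and the second row of $MT$,
\begin{equation}\label{S}
S=(-iaD_x-\bar\beta\partial,\ a)=(iB-A,\ a).
\end{equation}
Adding (\ref{R2}) and $i$ times (\ref{R1}) gives
\begin{equation}\label{R}
R=R_2+iR_1=\begin{pmatrix}0&0\\ -i\beta D_x-Q\partial&\beta\end{pmatrix}
+\begin{pmatrix}1\\ -iD_x\end{pmatrix}\dbar^{-1}S ,
\end{equation}
which says exactly that
\begin{equation}\label{fact}
\bar TR=MT .
\end{equation}
The definition of $Q$ reads $aQ-\beta\bar\beta=\varepsilon$, and so $\bar MM=-\varepsilon$. Therefore
\begin{equation}\label{inv}
\bar M\bar TR=-\varepsilon T,\qquad \bar RR=R\bar R=-\varepsilon .
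\end{equation}
The second rows of (\ref{fact}) and of the first equation in (\ref{inv}) are
\begin{equation}\label{rows}
\dbar eR=S,\qquad \bar SR=-\varepsilon\,\partial e .
\end{equation}

By (\ref{inv}), $R_1=(R+\varepsilon R^{-1})/2i$ and $R_2=(R-\varepsilon R^{-1})/2$. This gives both relations in (i) and shows that every $F\in\cR$ is a Laurent polynomial in $R$. At $q=0$ we have $a=1$, $\beta=0$ and $Q=\varepsilon$, so that
\[
\det(MT-\mu\bar T)\big|_{q=0}=-(\varepsilon\partial+2i\mu D_x+\mu^2\dbar)\neq0
\]
for every constant $\mu\in\mathbb C$. Thus each $R-\mu$ is invertible, and so is each nonzero Laurent polynomial in $R$. This proves (i).

Equation (\ref{fact}) is the two-component form of the recursion relation of Dunajski and Mason \cite{dm}, which comes from the Mason--Newman Lax pair \cite{mn}. That $CMA$ turns this relation into its conjugate was observed by Malykh, Nutku and Sheftel \cite{mns}. The analogues of $R$ and $\bar R$ for the first heavenly equation appear in \cite{sy16}.

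\section{Symplectic and Hamiltonian structures}
\label{sec-ham}

Let $d$ be the exterior differential on the space of fields. A skew-symmetric operator $N$ defines the 2-form $\Omega_N=\frac12\int dq^T\wedge N\,dq$, with
\begin{equation}\label{dO}
d\Omega_N(Y_1,Y_2,Y_3)=\sum_{\rm cyclic}\langle Y_1,N'[Y_3]Y_2\rangle .
\end{equation}
We call $N$ closed if $d\Omega_N=0$. If $J=N^{-1}$, then $J'=-JN'J$ gives
\begin{equation}\label{jac}
\sum_{\rm cyclic}\langle\xi_1,J'[J\xi_3]\xi_2\rangle=d\Omega_N(J\xi_1,J\xi_2,J\xi_3).
\end{equation}
The vanishing of the left side is the Jacobi identity for $J$. Hence $J$ is Hamiltonian if and only if $N$ is closed.

From (\ref{S}) and $B^\dagger=-B$ we obtain $K=\bar S^\dagger e-e^\dagger S$. Then (\ref{rows}) yields
\begin{equation}\label{KR}
R^\dagger K=(\bar SR)^\dagger e-(eR)^\dagger S=\varepsilon\,e^\dagger\partial e+S^\dagger\dbar^{-1}S .
\end{equation}
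The right side is skew-symmetric. So $R^\dagger K=KR$, and $K_n=KR^n$ is skew-symmetric for every $n\in\mathbb Z$. We write $\Omega_n$ for its 2-form.

Now put $p=v-iu_x$ and $r=\partial u$, so that $a=\dbar r$ and $\bar\beta=\dbar p$. The forms
\[
\sigma=S\,dq=(\dbar r)\,dp-(\dbar p)\,dr,\qquad \nu=dr\wedge dp
\]
satisfy
\begin{equation}\label{key}
d\sigma=\dbar\nu,\qquad \sigma\wedge\nu=0 .
\end{equation}
The first equality is the Leibniz rule. The second holds because $\sigma$ is a combination of $dp$ and $dr$. The above formulas for $K$ and $KR$ mean that
\[
\Omega_0=\frac12\int(\sigma+\bar\sigma)\wedge du,\qquad
\Omega_1=\frac12\int\bigl(\varepsilon\,du\wedge dr+\sigma\wedge\dbar^{-1}\sigma\bigr).
\]
Using (\ref{key}) and integrating by parts once, we find
\begin{align}
d\Omega_1&=\frac12\int\bigl(\dbar\nu\wedge\dbar^{-1}\sigma-\sigma\wedge\nu\bigr)=-\int\sigma\wedge\nu=0,\label{d1}\\
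d\Omega_0&=-\frac12\int dr\wedge(dp-d\bar p)\wedge d\bar r=2\int du_x\wedge du_y\wedge du_z=0 .\label{d0}
\end{align}
The last integral vanishes because a Jacobian determinant is a divergence. By (\ref{inv}) we have $K_{-n}=(-\varepsilon)^n\bar K_n$, so $\Omega_{-1}$ is closed as well.

Three consecutive closed forms force all the others to be closed. Indeed, differentiating $K_{n+2}=K_{n+1}K_n^{-1}K_{n+1}$ gives
\begin{equation}\label{rec}
K_{n+2}'-R^\dagger K_{n+1}'-K_{n+1}'R+R^\dagger K_n'R=0 .
\end{equation}
Let $s$ be the shift $n\mapsto n+1$, and let $R_{(j)}$ replace the argument $Y_j$ by $RY_j$. These operations commute. Equation (\ref{rec}) says that $(s-R_{(1)})(s-R_{(2)})$ annihilates the sequence $\langle Y_1,K_n'[Y_3]Y_2\rangle$. The product of all three factors therefore annihilates each term of (\ref{dO}):
\[
(s-R_{(1)})(s-R_{(2)})(s-R_{(3)})\,d\Omega_n=0 .
\]
This expresses $d\Omega_{n+3}$ linearly through $d\Omega_{n+2}$, $d\Omega_{n+1}$ and $d\Omega_n$. By induction and conjugation, every $K_n$ is closed.

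It follows that $KF$ is skew-symmetric and closed for each $F\in\cR$. So is the formal series
\[
K(1+\lambda F)^{-1}=\sum_{m\ge0}(-\lambda)^mKF^m .
\]
By (\ref{jac}), its inverse $J_0+\lambda FJ_0$ satisfies the Jacobi identity. The coefficient of $\lambda^2$ in this identity is the Jacobi identity for $FJ_0$. This proves (ii).

The last two steps belong to the general theory of compatible symplectic structures \cite{mm,dorf}; see \cite{vv} for a recent account. We have included them for completeness. What is particular to $CMA$ is (\ref{inv}), (\ref{KR}) and (\ref{key}).

To compare with the matrices printed in \cite{nsky}, note that $iB-A^\dagger=\dbar\circ\beta-iD_x\circ a$. Hence $SJ_0=(-1,\ \dbar\circ(\beta/a)-iD_x)$, and (\ref{R}) gives
\begin{equation}\label{RJ}
-J^1+iJ_1=RJ_0=-\begin{pmatrix}1\\ -iD_x\end{pmatrix}\dbar^{-1}\,(1,\ iD_x)
+\begin{pmatrix}0&\beta/a\\ -\beta/a&\frac12(V-V^\dagger)\end{pmatrix},
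\end{equation}
where $V=a^{-2}(\beta^2\dbar-\varepsilon\partial-2ia\beta D_x)$. In the last entry only the first-order part has to be computed, since skew-symmetry fixes the rest. These are the matrices $J_1$ and $J^1$ of \cite{nsky}. The second is labelled $R_2J_0$ there, but the printed matrix is $-R_2J_0$, and this is the sign required in (iv).

For $J=C_0J_0+C_1J_1+C_2J^1$ the result does not depend on the expansion about flat space. By (\ref{RJ}), $J'[Y]$ is a differential operator that involves $Y$ only through the variations of $a$, $\beta$ and $\bar\beta$. On $Y=(1,-iD_x)^T\dbar^{-1}f$ these variations are $\partial f$, $0$ and $-2if_x$, and the conjugate term is similar. So no $\Delta^{-1}$ survives in the left side of (\ref{jac}). After integration by parts, the Jacobi identity states that finitely many polynomials in $1/a$ and the derivatives of $u,v$ vanish. Their Taylor series vanish, so it holds for all fields with $a\ne0$.

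\section{Recursion operators, Lax pairs and bi-Hamiltonian representations}
\label{sec-rec}

Let $(u,v)$ solve (\ref{syst}). Put $D_1=D_t-iD_x$ and $D_{\bar1}=D_t+iD_x$, and introduce the row $\rho=(\partial,-D_1)$. We claim that
\begin{equation}\label{curl}
\rho\,T=-\partial e\,\cA,\qquad \bar\rho\,MT=-S\cA .
\end{equation}
Write $T\Phi=(h_1,h_2)^T=(\psi-i\varphi_x,\ \partial\varphi)^T$ and $\cA\Phi=(f,g)^T$, so that $f=\varphi_t-\psi$ and $g=\psi_t+\varphi_{xx}-Q'$. Here primes denote variations along $\Phi$. The first identity is $\partial h_1-D_1h_2=-\partial f$. For the second, (\ref{syst}) gives $\dbar\beta=D_{\bar1}a$ and $\dbar Q=D_{\bar1}\bar\beta$, whence
\begin{align*}
\bar\rho\,MT\Phi&=\beta\,\dbar h_1-Q\,\dbar h_2-aD_{\bar1}h_1+\bar\beta D_{\bar1}h_2\\
&=\beta\bar\beta'-Qa'-a(\psi_t+\varphi_{xx}-if_x)+\bar\beta(\beta'+\partial f)\\
&=-a(g-if_x)+\bar\beta\,\partial f .
\end{align*}
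The last step uses $aQ'=\beta\bar\beta'+\bar\beta\beta'-Qa'$, and the result is $-S\cA\Phi$.

The operator $R$ exchanges the identities (\ref{curl}) with their conjugates. By (\ref{fact})--(\ref{rows}),
\begin{align*}
\dbar e\,\cA R&=-\bar\rho\,\bar TR=-\bar\rho\,MT=S\cA=\dbar e\,R\cA,\\
\bar S\cA R&=-\rho\,\bar M\bar TR=\varepsilon\rho\,T=-\varepsilon\,\partial e\,\cA=\bar SR\cA .
\end{align*}
The rows $\dbar e$ and $\bar S$ form a triangular matrix with the invertible diagonal entries $\dbar$ and $a$. Hence $[\cA,R]=0$. As $\cA$ is real, it commutes with both $R_1$ and $R_2$. In other words,
\begin{equation}\label{lie}
R_j'[X]=[X',R_j],\qquad j=1,2 .
\end{equation}

For arbitrary time-dependent fields put $W=q_t-X$. Then (\ref{lie}) gives $[\cA,R_j]=R_j'[W]$. Suppose that $R_1'[W]=0$, and let primes now denote variations along $W$. The second column of (\ref{R1}) gives $a'=b'=0$. The upper left entry then gives $D_yc'D_z+D_zc'D_y=0$, so $c'=0$. For $R_2$ the same argument applies with $b$ and $c$ interchanged. Since $\Delta W=(a',\ c'_y-b'_z)^T$, we obtain $\Delta W=0$, and hence $W=0$. This proves (iii). The injectivity of $\Delta$ is needed in the last step, because adding functions of $t$ and $x$ to $u$ and $v$ changes neither $\cA$ nor $R_j$.

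For (iv), we use $A-A^\dagger=2A+\Delta v$ in (\ref{K}) and compare with the variational derivatives of (\ref{H}):
\begin{gather*}
KX=\begin{pmatrix}v\Delta v+v_y^2+v_z^2-u_{xy}^2-u_{xz}^2+au_{xx}-\varepsilon\\ av\end{pmatrix}=\delta H_1,\\
K\begin{pmatrix}z\\0\end{pmatrix}=\begin{pmatrix}z\Delta v-2b\\ za\end{pmatrix}=\delta H_0,\qquad
K\begin{pmatrix}y\\0\end{pmatrix}=\begin{pmatrix}y\Delta v+2c\\ ya\end{pmatrix}=\delta H^0 .
\end{gather*}
With $Z=(u_x,v_x)^T$ we have $\bar T(X-iZ)=(Q,\bar\beta)^T$. On the other hand, $MT(y,0)^T=-(Q,\bar\beta)^T$ and $MT(z,0)^T=i(Q,\bar\beta)^T$. So (\ref{fact}) gives
\[
R\begin{pmatrix}y\\0\end{pmatrix}=-X+iZ,\qquad R\begin{pmatrix}z\\0\end{pmatrix}=Z+iX .
\]
The real part of the first equality and the imaginary part of the second are $J^1\delta H^0=X$ and $J_1\delta H_0=X$. Since $H_0$ and $H^0$ contain the coordinates explicitly, these two formulas are understood with $\Delta^{-1}$ cancelled against $\Delta$. That is, $(\Delta J_1)\delta H_0=(\Delta J^1)\delta H^0=\Delta X$, where $\Delta J_1$ and $\Delta J^1$ are differential operators. This is what the calculation establishes, because $\Delta\bar T^{-1}$ is a differential operator. This proves (iv).

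\section{Infinite hierarchy of commuting flows}
\label{sec-high}

Let $G$ be a nonzero element of $\cR$ or the inverse of one. In both cases $KG$ is closed. For $G=F^{-1}$ this follows from (ii) and (\ref{jac}), since $KF^{-1}=(FJ_0)^{-1}$.

The flow $X$ preserves $K$, by Cartan's formula and $KX=\delta H_1$. It preserves $R_1$ and $R_2$ by (\ref{lie}). Hence it preserves $KG$, and Cartan's formula shows that the 1-form $KGX$ is closed. The homotopy formula gives a real functional
\begin{equation}\label{HG}
\cH_G=\int_0^1\bigl\langle q,(KGX)(\tau q)\bigr\rangle\,d\tau,\qquad \delta\cH_G=KGX .
\end{equation}
Thus $FJ_0\,\delta\cH_G=FGX$ for every $F\in\cR$. The choice $G=F^{-1}$ shows that (\ref{syst}) is Hamiltonian with respect to each nonzero $FJ_0$. For two operators $G$ and $\tilde G$ of the above kind,
\[
\langle\delta\cH_G,\ FJ_0\,\delta\cH_{\tilde G}\rangle=-\langle X,\ KGF\tilde GX\rangle=0,
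\]
because $KR=R^\dagger K$ makes $KGF\tilde G$ skew-symmetric. So the functionals $\cH_G$ are in involution for all the brackets, and their flows $GX=J_0\,\delta\cH_G$ commute.

In particular, $\cH_n=\cH_{R_1^{n-1}}$ with $n\in\mathbb Z$ satisfy
\begin{equation}\label{chain}
R_1^\dagger\,\delta\cH_n=\delta\cH_{n+1},\qquad J_m\,\delta\cH_n=R_1^{m+n-1}X .
\end{equation}
This contains the representation $X=J_0\,\delta\cH_1=J_1\,\delta\cH_0=J_2\,\delta\cH_{-1}$ and the corresponding ones for all the higher flows. Here $\delta\cH_1=\delta H_1$, while $\cH_0$ is a translation-invariant alternative to the local density $H_0$.

Finally, a nonzero polynomial in $R_1$ is a nonzero Laurent polynomial in $R$. It is therefore invertible and cannot annihilate $X$. So the flows $R_1^nX$ are linearly independent, which completes the proof of (v).

We have not needed the hereditary property of $R_1$ and $R_2$. It follows from (ii) by the theorem of Fuchssteiner and Fokas \cite{ff} that $JJ_0^{-1}$ is hereditary whenever $J$ and an invertible $J_0$ are compatible Hamiltonian operators.

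\section{Conclusion}

The multi-Hamiltonian structure of the $CMA$ system rests on the factorization $\bar TR=MT$. The Monge-Amp\`ere relation enters as $\bar MM=-\varepsilon$, which makes $R^{-1}$ conjugate to $R$ up to a sign. The Jacobi identities and compatibility conditions for the whole family $FJ_0$ then reduce to the two lines (\ref{d1}) and (\ref{d0}). The same factorization gives the Lax pairs, the bi-Hamiltonian representations and the commuting hierarchy in both signatures.

The Jacobi identities for $J_0$, $J_1$, $J^1$ and their linear combinations hold for all fields with $a\neq0$. The higher operators and Hamiltonians are formal objects, as they are in \cite{nsky}. We have defined them as power series and make no claim about their convergence.

\begin{thebibliography}{99}
\bibitem{pleb} Pleba\'nski J F 1975 {\it J. Math. Phys.} {\bf 16} 2395
\bibitem{nns} Neyzi F, Nutku Y and Sheftel M B 2005 {\it J. Phys. A: Math. Gen.} {\bf 38} 8473 (arXiv:nlin/0505030)
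\bibitem{nsky} Nutku Y, Sheftel M B, Kalayci J and Yaz{\i}c{\i} D 2008 Self-dual gravity is completely integrable, arXiv:0802.2203
\bibitem{magri} Magri F 1978 {\it J. Math. Phys.} {\bf 19} 1156
\bibitem{olv} Olver P J 1986 {\it Applications of Lie Groups to Differential Equations} (New York: Springer)
\bibitem{sy16} Sheftel M B and Yaz{\i}c{\i} D 2016 {\it SIGMA} {\bf 12} 091 (arXiv:1605.07770)
\bibitem{sy19} Sheftel M B and Yaz{\i}c{\i} D 2019 Symmetries, integrals and hierarchies of new (3+1)-dimensional bi-Hamiltonian systems of Monge--Amp\`ere type, arXiv:1904.11174
\bibitem{dm} Dunajski M and Mason L J 2000 {\it Commun. Math. Phys.} {\bf 213} 641 (arXiv:math/0001008)
\bibitem{gd} Gel'fand I M and Dikii L A 1975 {\it Russian Math. Surveys} {\bf 30}(5) 77
\bibitem{wang} Wang J P 2006 On the structure of (2+1)-dimensional commutative and noncommutative integrable equations, arXiv:nlin/0606036
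\bibitem{mn} Mason L J and Newman E T 1989 {\it Commun. Math. Phys.} {\bf 121} 659
\bibitem{mns} Malykh A A, Nutku Y and Sheftel M B 2003 Partner symmetries of the complex Monge-Amp\`ere equation yield hyper-K\"ahler metrics without continuous symmetries, arXiv:math-ph/0305037
\bibitem{mm} Magri F and Morosi C 1984 {\it A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson--Nijenhuis manifolds}, Quaderno S 19 (Universit\`a di Milano)
\bibitem{dorf} Dorfman I 1993 {\it Dirac Structures and Integrability of Nonlinear Evolution Equations} (Chichester: Wiley)
\bibitem{vv} Vergallo P and Vermeeren M 2026 Duality of Hamiltonian and Lagrangian formulations for integrable systems, arXiv:2604.19655
\bibitem{ff} Fuchssteiner B and Fokas A S 1981 {\it Physica D} {\bf 4} 47
\end{thebibliography}

\end{document}
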